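\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{{\Delta t}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tin}{{\mathrm{in}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step (#1).}}

\title{Concentration in Lotka-Volterra parabolic equations:\\ sharp error bounds in all regimes for an asymptotic-preserving scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
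\maketitle

\begin{abstract}
We determine the worst-case error of the asymptotic-preserving scheme of Calvez, Hivert and Yolda\c s for Lotka-Volterra parabolic equations, as a function of both the mutation parameter $\ep$ and the trait step $h$. Let $\delta=h\ln(\e+1/(\ep+h))$. In any dimension, for Lipschitz data and without concavity assumptions, the error on the Hopf-Cole unknown is $O(\delta)$ in the maximum norm. The error on the population burden is $O\big(\delta(\ep+\delta)^{-\max(1/2,1-1/p)}\big)$ in $L^p(0,T)$, for $1\le p\le\infty$.

In dimension one, these bounds are attained for every pair $(\ep,h)$, logarithms included. In particular, the scheme is uniformly accurate for the burden in $L^p$ if and only if $p$ is finite.
\end{abstract}

\section{Introduction}

This paper deals with the numerical approximation of the selection-mutation model
\[
\ep\partial_tn_\ep-\ep^2\Delta n_\ep=n_\ep R(x,I_\ep(t)),\qquad I_\ep(t)=\int_{\R^d}\psi\,n_\ep\,dx,\qquad x\in\R^d,\ t\in[0,T].
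\]
Here $n_\ep$ is the density of a population over a trait $x$, the Laplacian models mutations, and the growth rate $R$ decreases with the burden $I_\ep$. When $\ep\in(0,1]$ is small, $n_\ep$ concentrates, and one works with $u_\ep=-\ep\ln n_\ep$, which solves
\begin{equation}\tag{$\mathrm P_\ep$}\label{P}
\partial_tu_\ep+|\nabla u_\ep|^2=\ep\Delta u_\ep-R(x,I_\ep),\qquad I_\ep=\int_{\R^d}\psi\,\e^{-u_\ep/\ep}dx,\qquad u_\ep(0)=u^\tin .
\end{equation}
As $\ep\to0$, the limit is a Hamilton-Jacobi equation under the constraint $\min u(t,\cdot)=0$. The limit of $I_\ep$ is the associated multiplier, and it may jump \cite{BMP,CL}.

We assume that $\psi$ and $R$ satisfy, for all $x\in\R^d$ and $I\ge0$,
\begin{gather}
0<\psi_m\le\psi\le\psi_M,\qquad \psi\in W^{2,\infty}(\R^d),\tag{A1}\label{A1}\\
R(x,I_m)\ge0\ge R(x,I_M)\quad\text{for some }0<I_m\le I_M,\tag{A2}\label{A2}\\
-K\le\partial_IR\le-1/K,\qquad R\in W^{2,\infty}(\R^d\times(0,a))\ \text{ for all }a>0.\tag{A3}\label{A3}
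\end{gather}
The initial datum may depend on $\ep$ and on the trait step $h$. We assume that
\begin{gather}
u^\tin\text{ is }L_0\text{-Lipschitz},\qquad\liminf_{|x|\to\infty}u^\tin(x)/|x|>0,\tag{A4}\label{A4}\\
\int_{\R^d}\psi\,\e^{-u^\tin/\ep}dx\le I^\tin,\qquad h^d\sum_{x\in h\Z^d}\psi(x)\,\e^{-u^\tin(x)/\ep}\le I^\tin.\tag{A5}\label{A5}
\end{gather}
These conditions follow from the hypotheses of \cite{CHY}, with one exception: \eqref{A3} also bounds $\partial_I\nabla_xR$ and $\partial_I^2R$. This is a uniform version of the $\mathcal C^2$ regularity used in the uniqueness theorem of \cite{CL}. Condition \eqref{A5} holds as soon as $u^\tin\ge\max(c\ep,a|x|+b)$ with $a>0$, as in \cite{CHY}. We need no lower bound on the initial mass.

Calvez, Hivert and Yolda\c s \cite{CHY} designed a scheme for \eqref{P} and showed that it is asymptotic-preserving (AP). Their result has three parts. For fixed $\ep$, the error is at most $C(\ep)(\dt|\ln\dt|+h)$, where $C(\ep)$ involves higher derivatives of the solution and is not controlled as $\ep\to0$. On a fixed mesh, the scheme has a limit as $\ep\to0$. Finally, this limit scheme converges, by a compactness argument that gives no rate. Gaudeul and Hivert \cite{GH} extended the last two parts to other Hamiltonians and to integral mutation operators. At the continuous level, expansions in $\ep$ are known under concavity assumptions \cite{GMR}.

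These results do not describe the error when $\ep$ and $h$ tend to $0$ together. The tests of \cite[Section 6.5]{CHY} suggest that the scheme is uniformly accurate (UA) for $u_\ep$ in $L^\infty$ and for $I_\ep$ in $L^1$, but not for $I_\ep$ in $L^\infty$ or in total variation. We prove these statements. More precisely, we find the exact order of the error for every $(\ep,h)$ and in every $L^p$ norm, through the whole transition from the unresolved regime $\ep\ll h$ to the resolved regime $h\ll\ep$.

There are three difficulties. The first is to control the truncation error uniformly in $\ep$, across shocks. We show that the exact solutions with viscosities $\ep\pm Ah$ are barriers for the scheme. We then estimate the dependence on the viscosity by a variant of the entropy argument of Chaintron and Daudin \cite{CD}; see also Cirant and Goffi \cite{CG}.

The second is the coupling. As in Calvez and Lam \cite{CL}, we integrate by parts in time against the primitive of the error on $I_\ep$. This calls for a $BV$ bound, which is not available for the scheme. We replace it with a discrete energy estimate, based on a Lyapunov functional of the kind used for competition models in \cite{CJR}.

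The third is the intermediate range $h\ll\ep\ll1$, where interpolation and the pointwise bound only give $\min(\sqrt\delta,\delta/\ep)$ for the error on $I_\ep$. The sharp order $\delta/\sqrt\ep$ comes from the fact that $R$ is of size $\sqrt\ep$, in mean square, where the population lives.

Section \ref{sec:results} recalls the scheme and states the results. Section \ref{sec:stab} contains the discrete stability estimates, and Section \ref{sec:source} treats the equation with a given source term. The upper bounds are proved in Section \ref{sec:conv}, and the lower bounds in Section \ref{sec:opt}.

\section{The scheme and main results}\label{sec:results}

Let $\dt=T/N_t$, $t_n=n\dt$ and $x_i=ih$ for $i\in\Z^d$. Denote by $D_k^\pm$ the one-sided difference quotients in the direction $e_k$. Set $\Delta_h=\sum_kD_k^+D_k^-$, $\la U\ra=h^d\sum_iU_i$, and
\[
q_k(U)=\max\{D_k^-U,-D_k^+U,0\},\qquad \M(U)=U-\dt\sum_kq_k(U)^2+\ep\dt\,\Delta_hU .
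\]
The scheme of \cite[Sections 2 and 6.6]{CHY} is
\begin{equation}\tag{$\mathrm S_\ep$}\label{S}
u^{n+1}=\M(u^n)-\dt\,R(\cdot,I^{n+1}),\qquad I^{n+1}=\la\psi\,\e^{-u^{n+1}/\ep}\ra,\qquad u^0_i=u^\tin(x_i).
\end{equation}
We put $I^0=\la\psi\e^{-u^0/\ep}\ra$, and $J(t)=I^{n+1}$ for $t\in(t_n,t_{n+1}]$.

Let
\[
\bar I=\max\big\{I^\tin,\ I_M+Kc_0\big(1+(L_0+1)^2\big)\big\},
\]
where $c_0\ge1$ depends only on $d$ and $\psi$ and is fixed in the proof of Prop.~\ref{prop:energy}. Let $\bar K\ge1$ bound $|R|$, $|\nabla_xR|$ and $|D_x^2R|$ on $\R^d\times[0,\bar I]$, and let $L=L_0+T\bar K$. The stability condition has the same form as in \cite{CHY}:
\begin{equation}\tag{CFL}\label{CFL}
2d\,\ep\frac{\dt}{h^2}+4dL\frac{\dt}{h}\le1 .
\end{equation}
Throughout the paper,
\[
\sigma=\ep+h,\qquad \delta=h\ln\Big(\e+\frac1{\ep+h}\Big),\qquad \alpha_p=\max\Big(\frac12,1-\frac1p\Big).
\]

\begin{thm}[Error of the scheme \eqref{S}]\label{thm:up}
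Assume \eqref{A1}--\eqref{A5}. There are $h_0,C>0$, depending only on $d,T,\psi,R,L_0,I^\tin$, such that for all $\ep\in(0,1]$, all $h\le h_0$ and all $\dt$ satisfying \eqref{CFL},
\begin{gather}
\sup_{n,i}|u^n_i-u_\ep(t_n,x_i)|+\sup_{t\le T}\Big|\int_0^t(J-I_\ep)\Big|\le C\delta,\label{up1}\\
\|J-I_\ep\|_{L^p(0,T)}\le C\,\frac{\delta}{(\ep+\delta)^{\alpha_p}},\qquad1\le p\le\infty.\label{up2}
\end{gather}
\end{thm}

\begin{thm}[Optimality]\label{thm:low}
Let $d=1$ and $\psi=1$. There exist $R$ satisfying \eqref{A2}--\eqref{A3}, and $T,L_0,I^\tin,h_0,c>0$, such that for all $\ep\in(0,1]$, all $h\le h_0$, all $\dt$ satisfying \eqref{CFL} and all $p\in[1,\infty]$,
\[
\sup_{u^\tin}\,\sup_{n,i}|u^n_i-u_\ep(t_n,x_i)|\ge c\,\delta,\qquad
\sup_{u^\tin}\|J-I_\ep\|_{L^p(0,T)}\ge c\,\frac{\delta}{(\ep+\delta)^{\alpha_p}},
\]
where $u^\tin$ ranges over the data satisfying \eqref{A4}--\eqref{A5}.
\end{thm}

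\begin{rmq}
Taking the supremum over $\ep$, the scheme is UA with rate $h|\ln h|$ for $u_\ep$. For $I_\ep$ in $L^p$, the uniform rate is $(h|\ln h|)^{\min(1/2,1/p)}$. The scheme is not UA for $I_\ep$ in $L^\infty$. Nor is it in total variation, since the $L^1$ error tends to $0$.
\end{rmq}

\begin{rmq}
For fixed $\ep$ the scheme is of order one, and the constant is now explicit. Up to the factor $\ln(\e+1/\ep)$, it is of order $1$ for $u_\ep$, $\ep^{-1/2}$ for $I_\ep$ in $L^1$, and $\ep^{-1}$ for $I_\ep$ in $L^\infty$. At the other end, when \cite[Theorem 1.1 and Prop.~2.2]{CHY} apply, one may let $\ep\to0$ on a fixed mesh. Then \eqref{up1}--\eqref{up2} hold for the limit scheme with $\ep=0$.
\end{rmq}

\begin{rmq}
The data in Theorem \ref{thm:low} depend on $(\ep,h)$. A particular datum may give a better rate, such as the order one in $L^1$ observed in \cite{CHY}.
\end{rmq}

We write $X\lesssim Y$ or $X=O(Y)$ when $|X|\le CY$ with $C$ as in Theorem \ref{thm:up}, and $X\approx Y$ when the bound holds both ways. The step $h$ is always assumed small. By \eqref{CFL}, $\dt\lesssim h^2/\sigma\le h$.

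Condition \eqref{CFL} also makes $\M$ order preserving on the grid functions with $|D_k^+U|\le L$ for all $k$ \cite{CrL}. Since $\M$ commutes with constants and translations, it preserves any Lipschitz bound not exceeding $L$.

\section{Stability of the scheme \eqref{S}}\label{sec:stab}

Set $N^n=\e^{-u^n/\ep}$ and $\tilde N^n=\e^{-\M(u^n)/\ep}$. In the next two lemmas, we suppose that $I^0,\dots,I^n\le\bar I$. Then $|D_k^+u^n|\le L_n:=L_0+t_n\bar K$ and $u^n-u^0$ is bounded, so $N^n$ and $\tilde N^n$ decay exponentially. The map $I\mapsto I-\la\psi\tilde N^n\e^{\dt R(\cdot,I)/\ep}\ra$ is increasing and negative at $0$, so $I^{n+1}>0$ is well defined.

The first lemma is a discrete Oleinik inequality, in the spirit of \cite{BO}.

\begin{lem}\label{lem:sc}
For $n\ge1$ and all $k$, $D_k^+D_k^-u^n\le\kappa_n:=2/t_n+\sqrt{2\bar K}$.
\end{lem}

\begin{proof}
Fix $k$, let $m<n$, and write $u=u^m$, $S=D_k^+D_k^-u$. At the node $i$, choose for each $l$ a neighbor $j_l=i\pm e_l$ with $q_l=(u_i-u_{j_l})_+/h$. At the nodes $i\pm e_k$, $q_l$ is at least the positive part of the translated quotient. The convexity of $y\mapsto y_+^2$ gives
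\[
D_k^+D_k^-(q_l^2)_i\ge2q_l\,(S_i-S_{j_l})/h .
\]
When $l=k$ and $S_i>0$, one may add $S_i^2/2$ to the right-hand side. Indeed, if $q_k>0$, the translated quotient on the side opposite to $j_k$ equals $q_k+hS_i$, and the convexity inequality has remainder $h^2S_i^2$ there. If $q_k=0$, the values of $q_k$ at $i\pm e_k$ add up to at least $hS_i$. Hence
\[
D_k^+D_k^-u^{m+1}_i\le S_i+\ep\dt\,\Delta_hS_i-\frac{2\dt}h\sum_lq_l(S_i-S_{j_l})-\frac\dt2(S_i)_+^2+\bar K\dt .
\]
As $S\le2L/h$, the right-hand side is nondecreasing in all the values of $S$, by \eqref{CFL}. So $s_m=\sup(D_k^+D_k^-u^m)_+$ satisfies $s_{m+1}\le s_m-\dt\,s_m^2/2+\bar K\dt$. Once $y_m=s_m-\sqrt{2\bar K}$ is nonpositive, it remains so. While it is positive, $y_{m+1}\le y_m-\dt\,y_m^2/2\le(1/y_m+\dt/2)^{-1}$. Thus $y_n\le2/t_n$.
\end{proof}

We now compare $\M$, read in the density variable, with one step of the discrete heat equation.

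\begin{lem}\label{lem:mut}
Let $N=N^n$ and $\zeta=\tilde N^n-N-\ep\dt\,\Delta_hN$. For every bounded Lipschitz function $g$,
\begin{equation}\label{mut1}
|\la g\zeta\ra|\lesssim\frac\dt{t_n+\sigma}\Big(\la g^2N\ra^{1/2}\la N\ra^{1/2}+h\|\nabla g\|_\infty\la N\ra\Big).
\end{equation}
Moreover, with $c_d$ depending only on $d$,
\begin{equation}\label{mut2}
\la|\zeta|\ra\le\frac\dt\ep\,\la N\ra\min\Big(c_dL_n^2,\ \frac{Ch}{t_n}\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $u=u^n$, $\lambda=\ep\dt/h^2$ and $\chi(y)=y^2/(1+|y|)$.

\step{i} For the neighbors $j$ of $i$, put $y_j=(u_i-u_j)/\ep$, so that $N_j=N_i\e^{y_j}$. Then $\tilde N^n_i=N_i\e^z$ with $z=\lambda\sum_jy_j+\lambda\sum_k(hq_k/\ep)^2$, and
\begin{equation}\label{zeta}
\zeta_i/N_i=(\e^z-1-z)+\lambda\sum_k(hq_k/\ep)^2-\lambda\sum_j(\e^{y_j}-1-y_j).
\end{equation}
Let $Y=\max_j(y_j)_+$. By \eqref{CFL}, $z\le\theta Y$ with $\theta=\lambda d(2+Y)\le1$. If $z\ge0$, then $\e^z-1-z\le\theta(\e^Y-1-Y)\le c_d\lambda\e^Y\chi(Y)$. If $z<0$, then $|z|\le2d\lambda\max|y_j|$ and $2d\lambda\le1$, so $\e^z-1-z\le c_d\lambda\max\chi(y_j)$.

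For the other terms we use $Y^2\le\e^Y\chi(Y)$ and $\e^y-1-y\le c_d\,\e^{y_+}\chi(y)$. For an edge $e=\{i,j\}$, set $N_e=\max(N_i,N_j)$ and $\chi_e=\chi((u_i-u_j)/\ep)$. We have obtained
\begin{equation}\label{edge}
|\zeta_i|\le c_d\lambda\sum_{e\ni i}N_e\chi_e .
\end{equation}
Since $\lambda\chi_e\le\dt L_n^2/\ep$, the first bound in \eqref{mut2} follows.

\step{ii} Along a grid line, let $Y_i=(u_{i+1}-u_i)/\ep$. By Lemma \ref{lem:sc}, $Y_i-Y_{i-1}\le\kappa_nh^2/\ep$. If $\varphi$ is convex, nondecreasing and vanishes on $\R_-$, a summation by parts gives
\[
\sum N_i(1-\e^{-Y_i})\varphi(Y_i)=\sum N_i\big(\varphi(Y_i)-\varphi(Y_{i-1})\big)\le\frac{\kappa_nh^2}\ep\sum N_i\varphi'(Y_i).
\]
For $y\ge0$ we have $1-\e^{-y}\ge y/(1+y)$. Take first $\varphi=y_+$, and then $\varphi=y_+\chi(y)$, for which $\varphi'\le3\chi(y_+)$. The edges with $Y_i<0$ are treated by reflection. This yields $h^d\sum_eN_e(\lambda\chi_e)^m\lesssim(\dt\,\kappa_n)^m\la N\ra$ for $m=1,2$. The Lipschitz bound gives $\lambda\chi_e\lesssim\dt/\sigma$, also for $n=0$. Therefore
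\begin{equation}\label{mom}
h^d\sum_eN_e(\lambda\chi_e)^m\lesssim\Big(\frac\dt{t_n+\sigma}\Big)^m\la N\ra,\qquad m=1,2 .
\end{equation}
To get \eqref{mut1}, use \eqref{edge}, replace $g_i$ by the value of $g$ at the endpoint where $N_e$ is attained, and apply \eqref{mom} and the Cauchy-Schwarz inequality. The second bound in \eqref{mut2} also follows if $\ep\le h$.

\step{iii} Let $h\le\ep$, so that $y_j$ and $z$ are $O(h/\ep)$. Put $S_k=D_k^+D_k^-u$. The two values $y,y'$ in the direction $k$ satisfy $\lambda(y+y')=-\dt\,S_k$, and $\max(y,y',0)$ differs from $|y|$ and from $|y'|$ by at most $|y+y'|$. So the quadratic terms cancel in the two sums of \eqref{zeta}. Using also $z^2\lesssim(h/\ep)|z|$, we find
\[
|\zeta_i|\lesssim\frac h\ep N_i\Big(\dt\sum_k|S_k|+\lambda\sum_j\chi(y_j)\Big).
\]
Now $|S_k|\le2\kappa_n-S_k$ and $\la NS_k\ra=-\la D_k^+N\,D_k^+u\ra\ge0$. Hence $\la N|S_k|\ra\le2\kappa_n\la N\ra$, and \eqref{mom} ends the proof.
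\end{proof}

\begin{prop}\label{prop:energy}
For all $n$, $0<I^n\le\bar I$. Moreover, there is a left-continuous step function $B:(0,T]\to[0,\bar I]$, with total variation $O(1)$, such that $\|J-B\|_{L^2}^2\lesssim\sigma$.
\end{prop}

\begin{proof}
\step{i} Suppose that $I^0,\dots,I^n\le\bar I$. We have $\la\psi\tilde N^n\ra=I^n+\ep\dt\la N^n\Delta_h\psi\ra+\la\psi\zeta\ra$. Apply the first bound of \eqref{mut2} if $t_n\le1/\bar K$, in which case $L_n\le L_0+1$, and the second one otherwise. For small $h$ this gives
\[
\la\psi\tilde N^n\ra\le I^n(1+\dt\,\beta_0/\ep),\qquad\beta_0=c_0\big(1+(L_0+1)^2\big),
\]
with $c_0$ depending only on $d$ and $\psi$. We also require $c_0\ge\|\Delta\psi/\psi\|_\infty$. If $I^{n+1}\ge I_M+K\beta_0$, then $R(\cdot,I^{n+1})\le-\beta_0$, and so $I^{n+1}\le I^n$. In all cases $I^{n+1}\le\bar I$.

\step{ii} Let $F(x)\in[I_m,I_M]$ be the zero of $R(x,\cdot)$. By \eqref{A3}, $F\in W^{2,\infty}$. Define the bounded sequence
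\[
\Lambda^n=\la\psi FN^n\ra-\tfrac12(I^n)^2 .
\]
With $g=\psi(F-I^{n+1})$, we have $\Lambda^{n+1}-\Lambda^n=\la g(N^{n+1}-N^n)\ra+\frac12(I^{n+1}-I^n)^2$. The functions $g$ and $R(\cdot,I^{n+1})$ have the same sign and comparable sizes, and $N^{n+1}=\tilde N^n\e^{\dt R(\cdot,I^{n+1})/\ep}$. Using $1-\e^{-y}\ge y/(1+y)$ again,
\[
\la g(N^{n+1}-\tilde N^n)\ra\ge c\frac\dt\sigma X,\qquad X=\la g^2\max(\tilde N^n,N^{n+1})\ra .
\]
For $\phi$ bounded in $W^{2,\infty}$, \eqref{mut1} gives
\[
|\la\phi(\tilde N^n-N^n)\ra|\lesssim\dt+\frac\dt{t_n+\sigma}\la\phi^2N^n\ra^{1/2}.
\]
Let $\omega_n=1+\sigma/(t_n+\sigma)^2$. The choice $\phi=g^2$ and Young's inequality yield $\la g^2N^n\ra\le2X+C\sigma\omega_n$. The choice $\phi=g$ then yields $|\la g(\tilde N^n-N^n)\ra|\le\frac c2\frac\dt\sigma X+C\dt\,\omega_n$. Consequently,
\[
\Lambda^{n+1}-\Lambda^n\ge c'\frac\dt\sigma G^{n+1}-C\dt\,\omega_n,\qquad G^n=\la\psi(F-I^n)^2N^n\ra .
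\]
Since $\sum\dt\,\omega_n\lesssim1$, we get $\sum|\Lambda^{n+1}-\Lambda^n|\lesssim1$ and $\sum\dt\,G^{n+1}\lesssim\sigma$.

\step{iii} Choose a Lipschitz function $b:\R\to[0,\bar I]$ with $b(0)=0$ and $b(I^2/2)=I$ for $I\in[I_m/2,\bar I]$. Set $B=b(\Lambda^{n+1})$ on $(t_n,t_{n+1}]$. It suffices to check that $|I^n-b(\Lambda^n)|^2\lesssim G^n$. If $I^n\ge I_m/2$, this follows from $|\Lambda^n-(I^n)^2/2|^2\le I^nG^n$. Otherwise, $|\Lambda^n|\lesssim I^n\lesssim G^n$.
\end{proof}

\section{Convergence with a given source term}\label{sec:source}

In this section, $f(t,x)$ is measurable in $t$, and $|f|,|\nabla f|,|D^2f|\le\bar K$. For $\nu\in(0,2]$, let $v_\nu$ solve
\[
\partial_tv+|\nabla v|^2=\nu\Delta v-f,\qquad v(0)=u^\tin .
\]
The maximum principle and Duhamel's formula give
\begin{equation}\label{lip}
|\nabla v_\nu|\le L,\qquad|v_\nu(t,x)-v_\nu(s,x)|\lesssim|t-s|+\sqrt{\nu|t-s|}.
\end{equation}

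We shall use the following classical identity. If $v=-\nu\ln\int\e^{-\mathcal A/\nu}d\mu$, where $\mathcal A$ depends on parameters, then
\begin{equation}\label{cum}
\partial_1\cdots\partial_jv=\sum_{\{P_1,\dots,P_m\}}(-\nu)^{1-m}\operatorname{cum}(\partial_{P_1}\mathcal A,\dots,\partial_{P_m}\mathcal A).
\end{equation}
The sum runs over the partitions of $\{1,\dots,j\}$, and the joint cumulants are taken for the probability proportional to $\e^{-\mathcal A/\nu}\mu$. For $m\ge2$, they are polynomials in the centered moments.

\begin{lem}\label{lem:reg}
Let $\ell=\sqrt{\nu\min(t,\nu)}$. There is a constant $C_0$ such that the function
\[
W=1/\ell\ \text{ for }t<\nu,\qquad W=C_0/t-\Delta v_\nu\ \text{ for }t\ge\nu
\]
satisfies $1\lesssim W\lesssim1/\ell$, and $W\ge1/t$ for $t\ge\nu$. Moreover, $D^2v_\nu\le(C/t)\,\mathrm{Id}$ and $|D^2v_\nu|\lesssim W$. If in addition $|D^kf|\lesssim h^{1-k/2}$ for $k=3,4$, then
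\[
|D^kv_\nu|\lesssim W\ell^{2-k}+h^{1-k/2},\qquad k=3,4 .
\]
\end{lem}

\begin{proof}
By the Feynman-Kac formula, $\e^{-v_\nu/\nu}=(4\pi\nu t)^{-d/2}\int\E\,\e^{-\mathcal A/\nu}dy$, where
\[
\mathcal A=u^\tin(y)+\frac{|x-y|^2}{4t}-\int_0^tf\Big(s,y+\frac st(x-y)+\mathfrak b_s\Big)ds
\]
and $\mathfrak b$ is a Brownian bridge from $0$ to $0$ with diffusivity $\nu$.

\step{i} Let $t\ge\nu$ and $\xi=(x-y)/(2t)$. We have $z:=\nabla_x\mathcal A=\xi+O(1)$, $D_x^2\mathcal A=\mathrm{Id}/(2t)+O(1)$, and $D^k_x\mathcal A=O(h^{1-k/2})$ for $k=3,4$.

Given $\mathfrak b$, the tilted law of $\xi$ has a density proportional to $\exp(-t(|\xi|^2+O(|\xi|))/\nu)$. The normalizing integral is at least $\e^{-Ct/\nu}$. So, for a large constant $C'$, the tilted mean of $|z|^4\mathbf 1_{|z|>C'}$ is $O(\e^{-t/\nu})=O(\nu/t)$. Let $V$ be the trace of the covariance of $z$. It follows that $V\lesssim1$, and that the centered moments of $z$ of orders $2$ to $4$ are $O(V+\nu/t)$.

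By \eqref{cum}, $D^2v_\nu=\mathrm{Id}/(2t)+O(1)-\operatorname{Cov}(z)/\nu$. Hence $W\approx1/t+V/\nu$ for large $C_0$, and the claims on $W$ and $D^2v_\nu$ follow. Formula \eqref{cum} also gives
\[
|D^3v_\nu|\lesssim h^{-1/2}+\frac1\nu+\frac W\nu,\qquad|D^4v_\nu|\lesssim\frac1h+\frac{h^{-1/2}}\nu+\frac1{\nu^2}+\frac W{\nu^2}.
\]
These are the required bounds, as $h^{-1/2}/\nu\le1/h+1/\nu^2$.

\step{ii} Let $t<\nu$ and $\eta=\sqrt{t/\nu}=\ell/\nu$. Fix $x_*$, and subtract a constant so that $u^\tin(x_*)=0$. Write $\e^{-v_\nu/\nu}$ as the integral of the heat kernel against $\Psi(x,y)=\E\exp\big((\int_0^tf-u^\tin(y))/\nu\big)$. At $x=x_*$ and $y=x_*+\ell y'$,
\[
|\Psi-1|\lesssim\eta\,\e^{C|y'|},\qquad|D_x^j\Psi|\lesssim\eta^2(1+h^{1-j/2})\,\e^{C|y'|}\quad(1\le j\le4).
\]
The derivatives of the heat kernel have zero integral. Thus, at $x_*$, we have $\e^{-v_\nu/\nu}\approx1$ and $|D^k\e^{-v_\nu/\nu}|\lesssim\eta(\ell^{-k}+h^{1-k/2})$ for $1\le k\le4$. Taking the logarithm gives $|D^kv_\nu|\lesssim\ell^{1-k}+h^{1-k/2}$ for $k=2,3,4$. Finally, $1/\ell\le1/t$.
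\end{proof}

The next lemma is a differential form of the vanishing viscosity estimate of \cite{CD}.

\begin{lem}\label{lem:visc}
For $0<\nu\le\nu'\le2$, one has $|v_{\nu'}-v_\nu|\lesssim\int_\nu^{\nu'}\ln(\e+1/s)\,ds$.
\end{lem}

\begin{proof}
Let $\mathcal L=\partial_t+2\nabla v_\nu\cdot\nabla-\nu\Delta$. The function $\Phi=\partial_\nu v_\nu$ solves $\mathcal L\Phi=\Delta v_\nu$, $\Phi(0)=0$. By Lemma \ref{lem:reg} and the maximum principle, $|\Phi|\lesssim1$ for $t\le\nu$, and $\Phi\le C\ln(\e+1/\nu)$ for all $t$.

For the lower bound, let $\rho$ solve $\partial_t\rho+\operatorname{div}(2\rho\nabla v_\nu)=\nu\Delta\rho$ for $t\ge\nu$, with $\rho(\nu)=1$. It lies between positive constants depending on $\nu$. Since $\mathcal L(2\Phi+\ln\rho)=\nu|\nabla\ln\rho|^2\ge0$, we have $2\Phi\ge-C-\ln\rho$.

Testing the equation against $\exp(-\sqrt{1+|x-x_*|^2})$ shows that the mass of $\rho$ in any unit ball is $O(1)$. Duhamel's formula on $[\max(\nu,t-c\nu),t]$ then gives $\rho(t,x)\le C_c\nu^{-d}+C\sqrt c\,\sup\rho$. For small $c$ we get $\sup\rho\lesssim\nu^{-d}$, which concludes the proof.
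\end{proof}

In particular, Lemma \ref{lem:visc} extends to $\nu=0$, where $v_0=\lim v_\nu$ is the viscosity solution.

\begin{prop}\label{prop:source}
Suppose that $f$ is constant in time on each $(t_n,t_{n+1}]$. Let $U^0=u^0$ and $U^{n+1}=\M(U^n)-\dt f(t_{n+1},\cdot)$. Then $|U^n_i-v_\ep(t_n,x_i)|\lesssim\delta$.
\end{prop}

\begin{proof}
Convolving $f$ in $x$ with an even mollifier of width $\sqrt h$ changes $f$, $U$ and $v_\nu$ by $O(h)$. We may thus use all the bounds of Lemma \ref{lem:reg}. For a function $v$ which is $L$-Lipschitz in $x$, define
\[
\tau^n=v(t_{n+1})-\M(v(t_n))+\dt f(t_{n+1}).
\]
By monotonicity,
\begin{equation}\label{comp}
\sup\big(v(t_{n+1})-U^{n+1}\big)\le\sup\big(v(t_n)-U^n\big)+\sup\tau^n,
\end{equation}
and the reverse inequality holds for the infima.

\step{i} Let $A\ge1$, $h\le A^{-2}$ and $v=v_\nu$ with $\nu=\ep\pm Ah$. The minus sign is used only if $\ep\ge2Ah$. Then $\max(h,\ep/2)\le\nu\le2$ and $\nu\dt\lesssim Ah^2\le h^{3/2}$. By Taylor's formula,
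\begin{gather*}
\Big|\tau^n-(\nu-\ep)\int_{t_n}^{t_{n+1}}\Delta v\,dt\Big|\lesssim\dt\sup E,\\
E=h|D^2v|+\ep h^2|D^4v|+\dt|\partial_t\nabla v|+\ep\dt|\partial_tD^2v|,
\end{gather*}
where the supremum is over the cell $t\in[t_n,t_{n+1}]$, $|x-x_i|\le h$. Differentiating the equation and using Lemma \ref{lem:reg},
\[
|\partial_t\nabla v|\lesssim W\nu/\ell+\nu h^{-1/2},\qquad|\partial_tD^2v|\lesssim W\nu/\ell^2+\nu/h .
\]
Therefore $E\lesssim W(h+\dt\,\nu/\ell+h^2\nu/\ell^2)$, with a constant independent of $A$.

\step{ii} Let $t_n\ge\nu$. Then $\ell=\nu\ge h$, so $E\lesssim hW$. Also $|\nabla W|+|\partial_tW|\lesssim W/h$, so the values of $W$ on a cell are comparable. It follows that
\[
\Big|\tau^n-(\nu-\ep)\int_{t_n}^{t_{n+1}}\Big(\frac{C_0}t-W\Big)dt\Big|\le C_1h\int_{t_n}^{t_{n+1}}W\,dt,
\]
where $C_1$ does not depend on $A$. We fix $A=\max(1,C_1)$. The terms containing $W$ then have the right sign, and
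\[
\pm\tau^n\le AC_0h\int_{t_n}^{t_{n+1}}\frac{dt}t\qquad\text{for }\nu=\ep\pm Ah .
\]
The sum of these bounds is $O(\delta)$.

\step{iii} For $h^2/\nu\le t_n<\nu$, step (i) gives $|\tau^n|\lesssim\dt(h/\ell+\nu h^2/\ell^3)$ with $\ell=\sqrt{\nu t_n}$. These terms add up to $O(h)$. Up to the first grid time after $h^2/\nu$, both $v$ and $U$ stay within $O(h)$ of $u^\tin$. This follows from \eqref{lip} and from $|U^n-U^0|\lesssim t_n(1+\ep/h)$.

By \eqref{comp}, we conclude that $U\ge v_{\ep+Ah}-C\delta$, and that $U\le v_{\ep-Ah}+C\delta$ if $\ep\ge2Ah$. By Lemma \ref{lem:visc}, both barriers are within $O(\delta)$ of $v_\ep$.

\step{iv} It remains to bound $U$ from above when $\ep<2Ah$. We take $v=v_0$, which is within $O(\delta)$ of $v_\ep$. The minimizers in the Lax-Oleinik formula have speed at most $2L$. So for each $x$ there is $y$, with $|y-x|\le2L\dt$, such that
\[
v(t_{n+1},x)\ge v(t_n,y)+\frac{|x-y|^2}{4\dt}-\dt f(t_{n+1},x)-C\dt^2 .
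\]
Write $y=x+h\sum\pm\theta_ke_k$ with $\theta_k\ge0$. Then $\sum\theta_k\le2dL\dt/h\le1$. The semiconcavity of $v(t_n)$ gives
\[
v(t_n,y)\ge v(t_n,x)-h\sum\theta_kq_k-Ch\dt/t_n,\qquad\ep\Delta_hv(t_n)\le Ch/t_n .
\]
As $h^2\theta_k^2/(4\dt)-h\theta_kq_k\ge-\dt\,q_k^2$, we obtain $\tau^n\ge-Ch\dt/t_n$. We sum this from the first grid time after $h$, before which $v$ and $U$ move by $O(h)$. Hence $U\le v_0+C\delta$.
\end{proof}

\section{Uniform convergence of the scheme \eqref{S}}\label{sec:conv}

We write $u=u_\ep$ and $I=I_\ep$. Let $\tilde u$ be the function $v_\ep$ of Section \ref{sec:source} for $f=R(\cdot,J)$. By Prop.~\ref{prop:source} and \eqref{lip},
\begin{equation}\label{close}
|u^n_i-\tilde u(t,x)|+|u^{n+1}_i-\tilde u(t,x)|\lesssim\delta\qquad\text{for }t\in[t_n,t_{n+1}],\ |x-x_i|_\infty\le h .
\end{equation}
In particular, $\tilde I=\int\psi\e^{-\tilde u/\ep}dx$ satisfies $\ep|\ln(J/\tilde I)|\lesssim\delta$. Define
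\[
D=J-I,\qquad M(t)=\int_0^tD,\qquad m(t)=\delta+\sup_{s\le t}\big(|M(s)|+\|\tilde u(s)-u(s)\|_\infty\big).
\]
The function $m$ is continuous, and $m(0)=\delta$.

The first lemma is the $BV$ estimate of \cite{BMP}. We recall its proof, since our initial mass may be small.

\begin{lem}\label{lem:BV}
One has $I\le\bar I$, $\int_0^T|I'|\lesssim1$ and $\int_0^T\!\int n_\ep R(x,I)^2\lesssim\ep$.
\end{lem}

\begin{proof}
Let $P=\int\psi n_\ep R(x,I)$. Then $\ep I'=P+\ep^2\int n_\ep\Delta\psi$, which gives $I\le\bar I$. Next,
\[
\ep P'=\int\psi n_\ep R^2-\ep aII'+O(\ep^2),\qquad\text{with }a(t)\in[1/K,K].
\]
Since $P<0$ implies $I>I_m$, we get $(P_-)'+cP_-/\ep\le C\ep$. So $\int P_-\lesssim\ep$ and $\int(I')_-\lesssim1$, whence $\int|I'|\lesssim1$. Integrating the identity for $P'$ gives the last bound.
\end{proof}

\begin{lem}\label{lem:stab}
Let $B$ be either $I$ or the function of Prop.~\ref{prop:energy}. Then, for all $t\le T$,
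\[
m(t)\lesssim\delta+\int_0^t|J-B|\,|D| .
\]
\end{lem}

\begin{proof}
Let $a(t,\cdot)$ be the mollification, at scale $\ep$, of $-\int_0^1\partial_IR(\cdot,\theta B+(1-\theta)I)\,d\theta$. Then $1/K\le a\le K$ and $|\nabla a|+\ep|\Delta a|\lesssim1$. Also $|\partial_ta|\lesssim V$, where the measure $V=dt+|dI|+|dB|$ has mass $O(1)$. The difference $w=\tilde u-u$ solves
\[
\partial_tw+(\nabla u+\nabla\tilde u)\cdot\nabla w-\ep\Delta w=R(x,I)-R(x,J)=aM'+O\big((\ep+|J-B|)|D|\big).
\]
The maximum principle, applied to $w-aM$, gives $\|w(t)-a(t)M(t)\|_\infty\lesssim\omega(t)$, with
\[
\omega(t)=\delta+\int_{[0,t)}|M|\,dV+\int_0^t(\ep+|J-B|)|D| .
\]
Now $\tilde I/I$ is an average of $\e^{-w/\ep}$. Hence, for some $\bar a(t)\in[1/K,K]$,
\[
|\ep\ln(J/I)+\bar aM|\le C\omega .
\]
As $M'$ has the sign of $\ln(J/I)$, $|M|$ decreases whenever $|M|>CK\omega$. Since $\omega$ is nondecreasing, $|M|\le CK\omega$. It follows that $m\lesssim\omega$, and that $\ep|D|\le\bar I\ep|\ln(J/I)|\lesssim\omega$. Therefore
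\[
\omega(t)\lesssim\delta+\int_0^t|J-B||D|+\int_{[0,t)}\omega\,dV .
\]
Gronwall's lemma concludes. It holds for any finite measure $V$, atoms included, because the last interval is open at $t$.
\end{proof}

The gain in the resolved regime is contained in the following lemma.

\begin{lem}\label{lem:L2}
There is $\eta>0$ such that $m(t_*)\le\eta\ep$ implies $\int_0^{t_*}D^2\lesssim m(t_*)^2/\ep$.
\end{lem}

\begin{proof}
Let $\mu=m(t_*)/\ep$, so that $h/\ep\le\mu\le\eta$. Let $t\le t_*$, with $t\in(t_n,t_{n+1}]$. By \eqref{close}, both $N^n_i$ and $N^{n+1}_i$ equal $n_\ep(t,x)(1+O(\mu))$ for $|x-x_i|_\infty\le h$. Thus $|D|\lesssim\mu I$, and the interval $[0,2\ep]$ contributes $O(\mu^2\ep)$.

From now on $t\ge2\ep$, so that $t_n\ge t/2$. Set
\[
\Gamma(t)=\int n_\ep R(x,I)^2dx+\frac{\ep^2I}{t^2},\qquad\text{so that}\quad\int_{2\ep}^T\Gamma\lesssim\ep
\]
by Lemma \ref{lem:BV}. We denote by $O_*$ any term which is $O(\mu\sqrt{I\Gamma})$. This covers $\mu\int n_\ep|R(x,I)|$, $hI/t$, $hI$ and $\mu\ep^2I$.

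Let $\hat J$ be the piecewise affine interpolant of $(I^n)$, and $\varphi(y)=\frac\ep\dt(1-\e^{-\dt y/\ep})$. The scheme gives
\[
\ep\hat J'=\la\psi N^{n+1}\varphi(R(\cdot,J))\ra+\ep^2\la N^n\Delta_h\psi\ra+\frac\ep\dt\la\psi\zeta\ra .
\]
The last term is $O_*$, by \eqref{mut2}. On bounded sets, $\varphi'\approx1$ and $\varphi(y)=y+O(\mu|y|)$. So the first term equals
\[
-a_1D+\int\psi n_\ep R(x,I)+O_*,\qquad\text{with }a_1\approx I .
\]
For the second term, Lemma \ref{lem:reg} gives $\ep|\nabla n_\ep|+\ep^2|D^2n_\ep|\lesssim n_\ep$. Replacing $N^n$ by $n_\ep$ and summing by parts,
\[
\ep^2\la N^n\Delta_h\psi\ra=-\ep^2\sum_k\la D_k^+n_\ep\,D_k^+\psi\ra+O_*=\ep^2\int n_\ep\Delta\psi+O_* .
\]
Altogether, $\hat D=\hat J-I$ satisfies $\ep\hat D'=-a_1D+O_*$.

Since $\ep|I'|\lesssim\sqrt{I\Gamma}$, we have $|D-\hat D|\le\dt|\hat J'|\lesssim\mu(|D|+\sqrt{I\Gamma})$. For small $\eta$, this gives $|D-\hat D|\le|\hat D|/2+O_*$. Multiplying the equation by $\hat D$,
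\[
\ep(\hat D^2)'+cI\hat D^2\le C\mu^2\Gamma .
\]
As $|\hat D(2\ep)|\lesssim\mu$, we obtain $\int_{2\ep}^{t_*}ID^2\lesssim\mu^2\ep$. This settles the times at which $I\ge I_m/2$. At the other times, $R(\cdot,I)\ge I_m/(2K)$, so $I\lesssim\Gamma$ and $D^2\lesssim\mu^2\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:up}]
Lemma \ref{lem:stab} with $B=I$, together with Lemma \ref{lem:L2}, gives $m\le C_2(\delta+m^2/\ep)$ as long as $m\le\eta\ep$. We may assume that $C_2\ge1$ and $C_2\eta\le1/2$. Then $m\le2C_2\delta$ as long as $m\le\eta\ep$.

Suppose first that $2C_2\delta<\eta\ep$. By continuity, $m(T)\le2C_2\delta$, and Lemma \ref{lem:L2} yields $\|D\|_{L^2}\lesssim\delta/\sqrt\ep$.

Otherwise, $\sigma\lesssim\delta$, and we take $B$ from Prop.~\ref{prop:energy}. Lemma \ref{lem:stab} gives $m(T)\lesssim\delta+\sqrt\delta\|D\|_{L^2}$. An integration by parts gives
\[
\|D\|_{L^2}^2=\int_0^TD(J-B)+\int_0^TM'(B-I)\lesssim\sqrt\delta\|D\|_{L^2}+m(T).
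\]
Hence $\|D\|_{L^2}\lesssim\sqrt\delta$ and $m(T)\lesssim\delta$.

In both cases, \eqref{up1} follows from \eqref{close}, and \eqref{up2} holds for $p\le2$. Moreover $\ep|\ln(J/I)|\lesssim\delta$, so $|D|\lesssim\min(1,\delta/\ep)$, which is \eqref{up2} for $p=\infty$. Interpolation gives the remaining exponents.
\end{proof}

\section{Optimality of the estimates}\label{sec:opt}

The idea is to add narrow wells to a smooth datum. A well produces an error of order $\delta$ while it opens, whereas the smooth part produces $O(h)$. The wells are placed so that the population moves in and out of them as often as possible.

\subsection{Construction of the data}

Let $d=1$, $\psi=1$ and $R=r(x)-I$. Here $r$ is smooth with bounded derivatives, $1\le r\le5$, and $r=3+x$ on $[-3/2,3/2]$. Then $u_\ep=w+\int_0^tI$, where
\begin{equation}\label{w}
w_t+w_x^2=\ep w_{xx}-r .
\end{equation}
Likewise $u^n=w^n+\int_0^{t_n}J$, where $w^{n+1}=\M(w^n)-\dt\,r$. Put $Z(t)=\int\e^{-w/\ep}$ and $Z^n=\la\e^{-w^n/\ep}\ra$. Since $\ep\ln Z=\ep\ln I+\int_0^tI$, and similarly for the scheme, we have
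\begin{equation}\label{e}
\mathcal E(t):=\ep\ln\frac{Z(t)}{Z^n}=\ep\ln\frac{I(t)}{J(t)}-M(t)+O(h),\qquad t\in(t_{n-1},t_n].
\end{equation}

Let $g_0$ be smooth and even, equal to $(|x|-1)^2$ near $\pm1$, positive elsewhere, and equal to $|x|$ for large $|x|$. Let $g=g_0+Tg_1$, where $g_1$ is smooth and nondecreasing, with $g_1=0$ on $\R_-$ and $g_1=1$ on $[1/2,\infty)$. Denote by $a_0$ and $\phi$ the solutions of \eqref{w} with data $g$ and $0$.

For small $T$, the maximum principle for the differentiated equations bounds the $x$-derivatives of $a_0$ and $\phi$, uniformly in $\ep$. Hence $\phi_t=-r+O(t)$ in $\mathcal C^2$. The function $G_t=g+\phi(t,\cdot)$ therefore has nondegenerate local minima $y_\pm(t)$ near $\pm1$, with $\dot y_\pm=1/2+O(T)$. Away from $\pm1$, it exceeds its minimum by a positive constant. The difference $G_t(y_+)-G_t(y_-)$ starts from $T$ and has derivative $-2+O(T)$, so it vanishes at a time $t_c=T/2+O(T^2)$. We fix such a small $T$, and set $L_0=\|g'\|_\infty+1$.

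Until the last step of the proof, $\sigma$ is small, and $o(1)$ refers to $\sigma\to0$. Let $A_1,A_2$ be large constants, and
\[
\vartheta=\ep+\delta,\qquad s=\sigma^{1/20},\qquad b_*=A_1\vartheta+\frac\ep2\ln\frac1s .
\]
Let $p_1=y_+(t_c)$, and let $p_2,p_3,\dots$ be a maximal progression of step $A_2\sqrt\vartheta$ in $y_-([T/8,T/4])$. There are $O(\vartheta^{-1/2})$ such points, and $g$ and $|g'|$ are bounded below at each of them. For $k\ge1$, let $a_k$ solve \eqref{w} with datum
\[
g(x)+\frac{(x-p_k)^2}{4s}-b_* .
\]
Then $w=-\ep\ln\sum_{k\ge0}\e^{-a_k/\ep}$ solves \eqref{w}, and we take $u^\tin=w(0)$.

In what follows, primes on $a_k$, $b_k$ and $v$ denote $x$-derivatives. The function $a_k''$ solves
\[
(\partial_t+2a_k'\partial_x-\ep\partial_x^2)a_k''+2(a_k'')^2=-r'' .
\]
Comparison with $1/(2(t+s))\pm C$, and then the maximum principle for the higher derivatives, give
\begin{equation}\label{ak}
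a_k''=\frac1{2(t+s)}+O(1),\qquad\partial_x^ja_k=O(1)\quad(j\ge3,\ k\ge1).
\end{equation}
The difference $b_k=a_k-a_0$ solves $b_t+2a_0'b'+(b')^2=\ep b''$. Comparison with affine functions gives
\[
b_k\ge-b_*,\qquad b_k\ge|x-p_k|-Ct-s-b_* .
\]
Since $|b_k''|\lesssim1/s$, we also have $|b_k'|^2\lesssim(b_k+b_*)/s$.

We say that $k\ge1$ is \emph{active} at $(t,x)$ if $b_k\le\sqrt\sigma$. In that case,
\begin{equation}\label{act}
a_k'=a_0'+o(1),\qquad|x-p_k|\le Ct+o(1).
\end{equation}
For $\nu\lesssim\sigma$, the sum over the inactive indices of $\e^{-b_k/\nu}$, multiplied by any fixed powers of $|b_k'|$ and $1/\sigma$, is $o(1)$. It follows that $u^\tin$ satisfies \eqref{A4}. It satisfies \eqref{A5} for a fixed $I^\tin$, because $g\ge0$ and $a_k(0,x)\gtrsim1+|x|$ for $k\ge1$.

Let $Z_k=\int\e^{-a_k/\ep}$ and $Z_*=\sum_{k\ge1}Z_k$. The operator $\ep^2\partial_x^2+r$ is symmetric, so
\[
Z_k(t)=\int\exp\big(-(a_k(0,y)+\phi(t,y))/\ep\big)\,dy .
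\]
Put $\Delta_k(t)=G_t(p_k)-\min G_t$. Since $G_t''$ is bounded, $G_t'(p_k)^2\lesssim\Delta_k$. Comparison with Gaussian integrals then gives
\begin{equation}\label{mass}
\ep\ln(Z_k/Z_0)=A_1\vartheta-(1+O(s))\Delta_k+O(\ep),\qquad k\ge1 .
\end{equation}

\subsection{The error on the mass}

\begin{lem}\label{lem:E}
There are $c_1,\eta>0$, independent of $A_1$ and $A_2$, such that for small $\sigma$ and $t\in[T/8,T]$,
\[
\mathcal E(t)\ge c_1\delta/3\ \text{ if }Z_*\ge\e^{\delta/\ep}Z_0,\qquad\mathcal E(t)\le c_1\delta/6\ \text{ if }Z_*\le\eta Z_0 .
\]
Moreover, $w^n\le a_0(t_n)+Ch$.
\end{lem}

\begin{proof}
Let $\nu=\ep\pm Ah$, where the minus sign is used only if $\ep\ge2Ah$, and $A\ge1$ is a constant to be chosen. Let $\gamma_0=0$ and $\gamma_k=\gamma\ln(1+t/s)$ for $k\ge1$, with $\gamma>0$ constant. Define
\[
v=-\nu\ln\sum_k\e^{-(a_k+h\gamma_k)/\nu}.
\]
Denote by $\E$ the mean over $k$ for the corresponding weights. Let $V$ be the variance of $a_k'$, and $\W=1+V/\nu$. By \eqref{act}, $v$ is $L$-Lipschitz in $x$, $V\lesssim1$ and $|v_t|\lesssim1$. A direct computation gives
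\begin{equation}\label{mix}
v_t+(v')^2+r-\ep v''=h\,\E\dot\gamma_k-(\nu-\ep)V/\nu .
\end{equation}

\step{i} We estimate the truncation error. The constants of this step do not depend on $A,A_1,A_2$, provided that $\sigma$ is small enough. The inactive indices are negligible in all the means below.

By \eqref{w} and \eqref{ak}, the centered moments of orders $2$ to $4$ of $a_k'$ and of $\partial_t(a_k+h\gamma_k)$ are $O(V+\sigma^2/s^2)=O(\nu\W)$. The derivatives of $a_k+h\gamma_k$ of orders $2$ and $3$ in $(t,x)$, and of order $4$ in $x$, are $O(s^{-3})$. In \eqref{cum}, a cumulant of first derivatives is thus $O(\nu\W)$. A cumulant involving both first and higher derivatives is $O(s^{-3}\sqrt{\nu\W})=O(\W)$. Hence
\begin{gather*}
v''=\E a_k''-V/\nu,\qquad v_{tt}=4\E\big[(a_k')^2a_k''\big]+O(\W),\\
|v_{ttt}|+|v_t''|+|v'''|+\nu|v''''|+(v'')^2\lesssim\W/\nu .
\end{gather*}
Here we used $\partial_t^2a_k=4(a_k')^2a_k''+O(1)$. Since $\W=1+\E a_k''-v''$, the same bounds give $|\W_t|+|\W_x|\lesssim\W/\nu$. So the values of $\W$ on a cell are comparable.

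Taylor's formula yields $q_1(v)=(|v'|-hv''/2)_++O(h\W)$, and thus
\[
\frac{\tau^n}\dt=v_t+(v')^2+r-\ep v''+\frac\dt2v_{tt}-h|v'|v''+O(h\W).
\]
Finally, $\E\big[|a_k'-v'|\,|a_k''|\big]\lesssim\sqrt V/s\lesssim\W$. With $\beta(p)=|p|-2p^2\dt/h$ and \eqref{mix}, we arrive at
\begin{equation}\label{tau}
\frac{\tau^n}\dt=h\,\E\big[\dot\gamma_k-\beta(a_k')a_k''\big]-(\nu-\ep)\frac V\nu+O(h\W).
\end{equation}

\step{ii} By \eqref{CFL}, $|p|/2\le\beta(p)\le|p|$ for $|p|\le L$. By \eqref{act}, $|a_k'|$ is bounded below for the active indices, on a fixed time interval $[0,T_1]$. With \eqref{ak}, there are therefore constants $\gamma^\pm>0$ such that, for all $t\le T$ and all active $k$,
\[
\frac{\gamma^-}{t+s}-C\le\beta(a_k')a_k''\le\frac{\gamma^+}{t+s}+C .
\]
Take $A$ larger than the constant in the last term of \eqref{tau}. Then $\tau^n\le Ch\dt$ for the function $\underline v$ built with $(\nu,\gamma)=(\ep+Ah,\gamma^-)$. Likewise $\tau^n\ge-Ch\dt$ for the function $\overline v$ built with $(\ep-Ah,\gamma^+)$. As $v(0)$ is nonincreasing in $\nu$, we have $\underline v(0)\le u^\tin\le\overline v(0)$. By \eqref{comp},
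\[
\underline v(t)-Ch\le w^n\le\overline v(t)+Ch,\qquad t\in(t_{n-1},t_n],
\]
the second inequality requiring $\ep\ge2Ah$. The function $a_0$ has truncation error $O(h\dt)$, and $u^\tin\le g$. So $w^n\le a_0(t)+Ch$ for every $\ep$.

\step{iii} Let
\[
\mathcal S(\nu,\gamma)=-\nu\ln\sum_kZ_k^{\ep/\nu}\e^{-h\gamma_k/\nu},\qquad\text{so that}\quad\mathcal S(\ep,0)=-\ep\ln Z .
\]
Since $v$ is Lipschitz, $\ep\ln\la\e^{-v/\ep}\ra=\ep\ln\int\e^{-v/\ep}+O(h)$. Minkowski's inequality in $L^{\nu/\ep}$, which is reversed when $\nu<\ep$, gives
\[
\mathcal S(\ep+Ah,\gamma^-)-Ch\le-\ep\ln Z^n\le\mathcal S(\ep-Ah,\gamma^+)+Ch .
\]
Now $-\partial_\nu\mathcal S$ is the entropy of the weights that appear in $\mathcal S$. For $k\ge2$, we have $\Delta_k\gtrsim|p_k-y_-(t)|^2$. By \eqref{mass}, the weight of the $j$-th closest point to $y_-(t)$ is at most $\exp(-(cj^2-C)\vartheta/\nu)$. As $\nu\lesssim\vartheta$, the entropy is $O(1)$, and $\ep\pm Ah$ may be replaced by $\ep$ at a cost $O(h)$.

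For $t\ge T/8$, we have $h\gamma^-\ln(1+t/s)\ge c_1\delta$ and $h\gamma^+\ln(1+t/s)\le C_3\delta$, with $c_1\le1$. Therefore
\[
\ep\ln\frac{Z_0+Z_*}{Z_0+\e^{-c_1\delta/\ep}Z_*}-Ch\le\mathcal E\le\ep\ln\frac{Z_0+Z_*}{Z_0+\e^{-C_3\delta/\ep}Z_*}+Ch .
\]
If $Z_*\ge\e^{\delta/\ep}Z_0$, the left-hand side is at least $c_1\delta/2-Ch$. If $Z_*\le\eta Z_0$, the right-hand side is at most $\eta C_3\delta+Ch$. When $\ep<2Ah$, the upper bound is replaced by $\mathcal E\le\ep\ln(Z/Z_0)+Ch\lesssim h$. We take $\eta=c_1/(8C_3)$, and conclude because $h=o(\delta)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:low}}

Say that $t\in[T/8,T]$ is of type $1$ if $Z_*\ge\e^{\delta/\ep}Z_0$, and of type $0$ if $Z_*\le\eta Z_0$. Call an interval \emph{alternating} if it contains, for each type, a subinterval of length $\vartheta$ made of times of that type.

\step{i} We show that $\int|D|\gtrsim\delta$ on any alternating interval. We have $\ep I'\ge I(1-I)$ and $I(0)\gtrsim\ep$, so $I\ge1/2$ on $[T/8,T]$. Suppose that the integral is at most $\eta'\delta$, with $\eta'$ small. Then there is a time of each type at which $|D|\le\eta'\delta/\vartheta$, and hence $\ep|\ln(I/J)|\lesssim\eta'\delta$. By \eqref{e}, the values of $\mathcal E$ at these two times differ by $O(\eta'\delta+h)$. This contradicts Lemma \ref{lem:E}.

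\step{ii} We choose $A_1$ large, and then $A_2$ large. For $t\in[T/8,T/4]$, we have $\Delta_1\gtrsim1$, and $\Delta_k\approx|p_k-y_-(t)|^2$ for $k\ge2$. By \eqref{mass}, $t$ is of type $1$ when $y_-(t)$ is within $\sqrt\vartheta$ of some $p_k$. It is of type $0$ when $y_-(t)$ is at distance at least $A_2\sqrt\vartheta/4$ from all of them. So there are at least $c\vartheta^{-1/2}$ disjoint alternating intervals, and
\[
\|D\|_{L^1}\gtrsim\delta\,\vartheta^{-1/2}.
\]

For $t$ near $t_c$, we have $\Delta_k\gtrsim1$ for $k\ge2$, and $\Delta_1=(2+O(T))(t_c-t)_++O((t-t_c)^2)$. So $[t_c,t_c+\vartheta]$ is of type $1$, and $[t_c-(A_2+1)\vartheta,t_c-A_2\vartheta]$ is of type $0$. This gives an alternating interval of length $O(\vartheta)$. By H\"older's inequality,
\[
\|D\|_{L^p}\gtrsim\delta\,\vartheta^{1/p-1}.
\]
These two bounds prove the second inequality of the theorem.

\step{iii} Let $t_n$ be of type $1$. By Lemma \ref{lem:E}, $\sup_i(w^n_i-w(t_n,x_i))\ge c_1\delta/3-Ch$. On the other hand, $w^n\le a_0+Ch$, and $w-a_0\to0$ as $|x|\to\infty$. So the oscillation of $w^n-w(t_n)$ is at least $c\delta$. The function $u^n-u_\ep(t_n)$ differs from it by a constant, which proves the first inequality.

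\step{iv} The theorem is now proved for $\sigma\le\sigma_0$, with some $\sigma_0>0$. Taking $h_0\le\sigma_0/2$, it remains to consider $\ep\ge\sigma_0/2$, for which $\delta\approx h$. The data $g$ and $g+\operatorname{dist}(\cdot,h\Z)$ have the same numerical solution. We index the corresponding exact solutions by $1$ and $2$.

By the Feynman-Kac formula, $\e^{-(w_2-w_1)(t,x)/\ep}$ is the mean of $\e^{-\operatorname{dist}(y,h\Z)/\ep}$ for a probability whose density is at least $c/\sqrt t$ on $|y-x|\le\sqrt t$. So $0\le w_2-w_1\le h/2$, and $w_2-w_1\ge ch$ for $t\ge h^2$. The same bounds hold for
\[
\ep\ln\frac{I_1}{I_2}+\int_0^t(I_1-I_2),
\]
by the identity preceding \eqref{e}. Since $I_1,I_2\approx1$, Gronwall's lemma gives $|I_1-I_2|\lesssim h$. On $[T_2/2,T_2]$, with $T_2>0$ small and fixed, we deduce that $I_1-I_2\gtrsim h$ and that $u_2-u_1=w_2-w_1+\int_0^t(I_2-I_1)\gtrsim h$. By the triangle inequality, each lower bound holds for one of the two data. \qed

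\section*{Conclusion}

We have obtained the worst-case error of the scheme \eqref{S} for all values of $\ep$ and $h$. The scheme is uniformly accurate for $u_\ep$, and for $I_\ep$ in every $L^p$ with $p<\infty$. For $I_\ep$, the behavior changes when $\ep$ is of order $h|\ln h|$. Beyond this threshold, the $L^1$ error decays like $\delta/\sqrt\ep$, and the $L^\infty$ error like $\delta/\ep$.

Two questions are not addressed here. Our constants depend on $T$, so we say nothing about long times. It would also be useful to identify the fixed data for which $I_\ep$ is approximated at order one in $L^1$, uniformly in $\ep$.

\end{document}
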